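\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}
\title{Spin-Selective Direct Optical Excitation of a Fullerene-Incarcerated Metal Ion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Direct $1.5\;\mu\mathrm{m}$ excitation of erbium inside a $\mathrm{C_{80}}$ cage selects a crystal-field level, but not the spin state within that level. We show theoretically that the same transitions can be made spin selective in a crystal field of any symmetry. We derive a sum rule that bounds the strength of spin-selective excitation from below using only the ground-state $g$ factor. We construct a single pulse that, without a static field, excites just one spin state in almost every molecule of a randomly oriented sample. On a line that absorbs along three axes, two linearly polarised pulses produce any spin rotation. In a static field, a topological argument guarantees a field direction that cancels spin-flip emission into any given cavity mode, to all orders in the Zeeman interaction.
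\end{abstract}

\maketitle

A fullerene cage holds a rare-earth ion in a well-defined molecular environment, which makes it an attractive host for a spin qubit \cite{Ben06}. That environment has little symmetry, however, and in a frozen solution it is oriented differently in every molecule. The angular-momentum selection rules used to address the spin of a free atom do not apply.

Jones \emph{et al.}\ \cite{Jon06} excited the $\mathrm{Er^{3+}}$ ions of $\mathrm{Er_3N@C_{80}}$ directly and recorded seven $^4I_{15/2}\rightarrow{}^4I_{13/2}$ lines, with widths of $3.6$--$18\,\mathrm{cm^{-1}}$. They proposed these lines as a route to qubit control and readout, but their measurement does not distinguish the two members of a Kramers doublet. Later work split the luminescence in high magnetic fields \cite{Jon06b} and measured the $g$ tensors of two configurations of $\mathrm{ErSc_2N@C_{80}}$ \cite{Mor08}.

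In other erbium hosts the spin is selected by frequency. Weiss \emph{et al.}\ \cite{Wei25} achieved this in a molecular crystal whose lines are about a hundred times narrower than the narrowest fullerene line. Single dopant ions have been read out in cavities, with about $10^3$ optical cycles per spin flip, by optimising the direction of a static field \cite{Rah20,Our23}. Raha \emph{et al.}\ \cite{Rah20} discussed cancelling the spin-flip coupling through the choice of polarisation or field direction. Their model, like the recent dipole reconstruction of Da Prato \emph{et al.}\ \cite{DaP26}, uses a spin Hamiltonian linear in the field and fitted transition elements.

In this Letter, we extend direct excitation from the selection of a level to the selection of a single quantum state. We show that spin-selective lines must exist in the erbium fullerenes and bound their strength. We then give a selective pulse that needs no knowledge of the crystal field or molecular orientation, a two-pulse scheme for arbitrary spin rotations, and a proof that a closed readout transition survives beyond the linear Zeeman regime. The results are analytical, and no new measurement is reported.

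We treat one line at a time, in the rotating-wave approximation with $\hbar=1$. Nuclear spins, overlapping lines and relaxation during a pulse are neglected. In $\mathrm{ErSc_2N@C_{80}}$ a line joins two Kramers doublets of one ion. In $\mathrm{Er_3N@C_{80}}$, which also has an odd number of electrons, it joins two doublets of the three coupled ions, and the light must resolve the splittings produced by that coupling.

Consider first zero static field. Let $\Theta$ denote time reversal, with $\Theta^2=-1$, and give each doublet a basis $|1\rangle,\Theta|1\rangle$. A standing wave has a real electric field $\bm E$ and a magnetic field $i\bm b$ in quadrature. Its absorption operator $-\bm d\cdot\bm E-i\bm\mu\cdot\bm b$ therefore commutes with $\Theta$. For any mixture of electric and magnetic dipole character, its matrix between the doublets has the form \cite{Rah20}
\begin{equation}
D=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix}.
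\label{quat}
\end{equation}
These matrices form a four-dimensional real algebra, and each is a non-negative multiple of an SU(2) matrix.

A retroreflected beam along $z$ supplies two such modes, polarised along $x$ and $y$. Since $D^\dagger D$ is a multiple of the identity for every real combination of them,
\begin{equation}
D_j^\dagger D_k+D_k^\dagger D_j=2A_{jk}.
\label{gram}
\end{equation}
The real symmetric tensor $A$ describes the ordinary linear dichroism of the line. Rotate about $z$ to its principal axes, with eigenvalues $a_1\ge a_2$. Suppose $a_2>0$ and write $D_j=\sqrt{a_j}\,U_j$. By Eq.~(\ref{gram}), $U_1^\dagger U_2$ is an anti-Hermitian element of SU(2), so it has eigenvalues $is$ with $s=\pm1$. Call its eigenvectors $|g_s\rangle$ and put $|e_s\rangle=U_1|g_s\rangle$. For any complex polarisation $\bm\epsilon$,
\begin{equation}
(\epsilon_1D_1+\epsilon_2D_2)|g_s\rangle=
(\sqrt{a_1}\,\epsilon_1+is\sqrt{a_2}\,\epsilon_2)|e_s\rangle .
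\label{rule}
\end{equation}

Light in this beam thus conserves $s$. The unit polarisation $\bm\epsilon\propto(\sqrt{a_2},-is\sqrt{a_1})$ leaves $|g_{-s}\rangle$ exactly dark, whatever the linewidth. It drives $|g_s\rangle$ with squared matrix element
\begin{equation}
m^2=\frac{4a_1a_2}{a_1+a_2},
\label{bright}
\end{equation}
and we set $m=0$ when $a_2=0$.

Elliptical selection rules of this kind are known for anisotropic quantum dots \cite{Kou04}. Silveirinha \cite{Sil19} showed that a change of basis cannot in general remove the spin-flip dipole of a Kramers system, and Eq.~(\ref{rule}) corresponds to the planar exception in his criterion. It is our starting point. By itself it does not show that $m$ is nonzero in a fullerene, and the polarisation it requires differs from molecule to molecule.

The first difficulty is removed by summing over the seven lines, in the manner of the sum rules for x-ray circular dichroism \cite{Tho92}. Place a single ion at a node of the electric field, where it couples through $\bm\mu=-\mu_B(\bm J+\bm S)$, and measure $D$ per unit magnetic field amplitude. Take the two manifolds to be pure $^4I_{15/2}$ and $^4I_{13/2}$ multiplets, with an arbitrary crystal field within each. If $g$ is the ground-state $g$ factor along the beam, then
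\begin{equation}
\sum_{n=1}^{7}m_n^2\;\ge\;\frac{g^2}{270}\,\mu_B^2 .
\label{sum}
\end{equation}

To derive this, note from Eq.~(\ref{rule}) that circularly polarised light drives the states $|g_s\rangle$ of one line with strengths $w_\pm=(\sqrt{a_1}\pm\sqrt{a_2})^2/2$. Hence $m^2=(w_+-w_-)^2/(w_++w_-)$. In any other orthonormal basis of the ground doublet, the two strengths have the same sum $t$ and a difference $\delta$ that is no larger in magnitude. Using one basis for all the lines, the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_n m_n^2\ge\sum_n\frac{\delta_n^2}{t_n}\ge
\frac{\left(\sum_n\delta_n\right)^2}{\sum_n t_n},
\label{cs}
\end{equation}
where lines with $t_n=0$ are omitted.

The seven excited doublets span $^4I_{13/2}$, so the upper crystal field drops out of both sums on the right. By the Wigner--Eckart theorem, the total $\sigma^+$ strength from a ground state is the expectation value of
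\begin{equation}
W=\frac{\mu_B^2}{175}(J-J_z)(J-1-J_z),\qquad J=\tfrac{15}{2}.
\label{W}
\end{equation}
The constant is fixed by the state $J_z=-J$. Acting on it, $S_+$ gives a vector of squared norm $2S=3$. Of this, $2J(g_J-1)^2=3/5$ remains in $^4I_{15/2}$, where $g_J=6/5$. The other $12/5$, halved by the normalisation of circular polarisation, gives $W=6\mu_B^2/5$.

Now choose the Kramers pair with $\langle J_z\rangle=\mp g/2g_J$. Both members have the same $\langle J_z^2\rangle\le J^2$. Equation~(\ref{W}) then gives $\sum\delta_n=g\mu_B^2/15$ and $\sum t_n\le6\mu_B^2/5$, and Eq.~(\ref{cs}) yields Eq.~(\ref{sum}).

The constant cannot be improved, since equality holds for a $J_z=\pm15/2$ ground doublet ($g=18$) in an axial crystal field. In $\mathrm{Er_3N@C_{80}}$, exciting different ions gives orthogonal states, so $W$ is a sum of three single-ion operators. Equation~(\ref{sum}) then holds with $810$ in place of $270$, with $g$ referring to the cluster doublet and the sum taken over all its lines.

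Table~\ref{bounds} applies the bound to the measured $g$ factors of $\mathrm{ErSc_2N@C_{80}}$. For every beam direction, at least one line is perfectly spin selective with a nonzero transition moment. For scale, the $18\,\mathrm{mW}$ laser of Ref.~\cite{Jon06}, focused to a $1.5\,\mu\mathrm{m}$ waist and retroreflected, gives a field amplitude of $13\,\mathrm{mT}$. A moment of $0.31\,\mu_B$ then has a Rabi frequency above $50\,\mathrm{MHz}$.

\begin{table}
\caption{\label{bounds}Lower bounds on spin-selective transition moments in $\mathrm{ErSc_2N@C_{80}}$, from Eq.~(\ref{sum}) and the axial $g$ tensors of Ref.~\cite{Mor08}.}
\begin{tabular}{l|l|l|l|l}
Config.&Beam&$g$&$\sum m_n^2/\mu_B^2$&$\max m_n/\mu_B$\\
\hline
1&$\parallel$&13.67&0.69&0.31\\
1&$\perp$&3.0&0.033&0.069\\
2&$\parallel$&11.4&0.48&0.26\\
2&$\perp$&5.6&0.11&0.12\\
\end{tabular}
\end{table}

We next remove the dependence on orientation. Let $\Delta$ be the detuning of a molecule from the laser, and put $q=\sqrt{a_1a_2}$. Fix any positive $\Delta_0$, $a_0$ and $q_0$, and any error tolerance. There is a single pulse that takes $|g_-\rangle$ to $|e_-\rangle$ and leaves $|g_+\rangle$ unexcited, within that tolerance, in every molecule with
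\begin{equation}
|\Delta|\le\Delta_0,\qquad a_1\le a_0,\qquad q\ge q_0 .
\label{class}
\end{equation}
The construction combines the fictitious magnetic field of a light shift \cite{Coh72} with Stark-chirped adiabatic passage \cite{Ric00}. It works because the sign of the shift is set by $s$ alone, in every molecule.

Apply linearly polarised light with real amplitudes $f_x(t)$ and $f_y(t)$, and lower the carrier frequency by $u(t)$. By Eq.~(\ref{rule}), each value of $s$ is a two-level system with
\begin{equation}
H_s=\tfrac12\left[(\Delta+u)Z+f_xX_x+f_yX_y\right].
\end{equation}
Here $Z=|e_s\rangle\langle e_s|-|g_s\rangle\langle g_s|$ and $X_j=c_j|e_s\rangle\langle g_s|+\mathrm{h.c.}$ The pair $(c_x,c_y)$ is a real rotation of $(\sqrt{a_1},is\sqrt{a_2})$. Consequently $|c_x|^2\ge a_2\ge q_0^2/a_0$ and $\mathrm{Im}(c_x^*c_y)=sq$, which gives
\begin{equation}
[X_x,X_y]=-2isq\,Z .
\end{equation}

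Choose $f_x=F+\sqrt\nu K\cos\nu t$ and $f_y=\sqrt\nu K\sin\nu t$, with smooth envelopes $F$ and $K$ that vanish at both ends of the pulse. Let $H'$ be the part of $H_s$ oscillating at frequency $\nu$. Write the state as $e^{-iR}|\phi\rangle$, where
\begin{equation}
R=\frac{K}{2\sqrt\nu}\left(X_x\sin\nu t-X_y\cos\nu t\right).
\end{equation}
Then $R=O(\nu^{-1/2})$ and $\dot R=H'+O(\nu^{-1/2})$. Expanding the exponential, the Hamiltonian for $|\phi\rangle$ is $H_s-H'+\tfrac i2[R,H']+O(\nu^{-1/2})$. This equals
\begin{equation}
\tfrac12\left(\zeta Z+FX_x\right)+O(\nu^{-1/2}),\quad
\zeta=\Delta+u+\tfrac12sqK^2 ,
\label{eff}
\end{equation}
with a remainder that is uniform over the molecules of Eq.~(\ref{class}).

The pulse has four stages. First, with $F=u=0$, raise $K$ until $q_0K^2=4\Delta_0$. The leading term of Eq.~(\ref{eff}) is diagonal during this stage, and at its end $s\zeta\ge\Delta_0$. Second, raise $F$ to a fixed value $F_0>0$. Third, lower $K$ to zero while raising $u$ to $2\Delta_0$, so that $\zeta\ge\Delta_0$ for both values of $s$. Fourth, lower $F$ to zero.

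In the last three stages the gap is at least $\min(\Delta_0,F_0q_0/\sqrt{a_0})$. By the adiabatic theorem \cite{Jan07}, the amplitude that leaves an instantaneous eigenstate during a sweep of duration $T$ is at most $C/T$. The constant $C$ depends only on bounds for the gap and for the first two derivatives of the Hamiltonian in scaled time, so one value serves all the molecules. For $s=+1$, $\zeta$ is positive at both ends of the sweep and the ion returns to $|g_+\rangle$. For $s=-1$, $\zeta$ changes sign and the ion ends in $|e_-\rangle$. The total error amplitude is at most $C/T+C'(T)\nu^{-1/2}$. Choosing first $T$ and then $\nu$ makes it as small as required.

The condition $q\ge q_0$ excludes few molecules. For a given crystal field, $q^2=\det A$ is a real-analytic function of molecular orientation and of position in the standing wave, even with electric dipole admixture. If the $g$ tensor is nonzero, Eq.~(\ref{sum}) shows that for at least one line this function is not identically zero. It then vanishes only on a set of measure zero. By lowering $q_0$, one pulse therefore serves all but an arbitrarily small fraction of the molecules within the chosen detuning range. The selected spin direction varies between molecules, but each is excited into a pure state.

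For a molecule of known orientation, the same transitions give complete control of the ground-state spin. Suppose that three standing-wave modes have linearly independent matrices $D_j$. For a pure dipole line this means that it absorbs along all three of its principal axes. Then any rotation $G\in\mathrm{SU(2)}$ can be produced by two pulses, each a real combination of the modes.

The real span $V$ of the $D_j$ and its translate $VG$ are three-dimensional subspaces of the four-dimensional algebra of Eq.~(\ref{quat}). They must intersect, so there are nonzero $D,D'\in V$ with $D=D'G$. Their unitary parts satisfy $U'^\dagger U=G$.

A pulse with coupling $D$ acts as a spin-independent two-level pulse once the doublets are identified through $U$. It leaves a spin state $\chi$ in the ground doublet with some amplitude $\tau$, and transfers it to $U\chi$ with some amplitude $\rho$. After a second pulse with coupling $D'$, the ground-state component is
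\begin{equation}
(\rho\rho'\,G+\tau\tau')\chi .
\end{equation}
If each pulse fails to invert with probability at most $p\le1/2$, the fidelity is at least $(1-2p)^2$ for every $\chi$. Detuning and intensity affect this bound only through $p$, which chirped pulses can make small. Related geometric gates have been proposed for rare-earth ions with two resolved optical transitions \cite{Roo04} and for four-level systems with adjustable couplings \cite{Mou14}. Here the transitions are unresolved, and the crystal field fixes the couplings.

The three-axis condition can be tested in a frozen solution. For a pure dipole line, extend Eq.~(\ref{gram}) to three dimensions and normalise it to $\mathrm{tr}A=1$. In the absence of energy transfer or reorientation, the orientational averages of resonant fluorescence are $I_\parallel\propto1+2\,\mathrm{tr}A^2$ and $I_\perp\propto2-\mathrm{tr}A^2$. The anisotropy is therefore
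\begin{equation}
r=\frac{I_\parallel-I_\perp}{I_\parallel+2I_\perp}=\frac{3\,\mathrm{tr}A^2-1}{5}.
\end{equation}
Any $r<2/5$ shows that $A$ has rank at least two, which suffices for the selective pulse. Any $r<1/10$ shows that it has rank three, which suffices for arbitrary rotations.

Storage and readout will generally require a static field, which breaks the symmetry behind Eq.~(\ref{quat}). The field also mixes neighbouring doublets, particularly the closely spaced ones of an $\mathrm{Er_3N}$ cluster. Exact selection rules nevertheless survive. Fix the field strength $B$. Suppose that both doublets have nonsingular $g$ tensors, and that none of their four levels meets any other level for $0<|\bm B|\le B$. The second condition follows from the first for isolated doublets at small $B$. Then:

(a) For any two optical modes, running or standing, there is a field direction at which a superposition of the modes leaves one ground eigenstate uncoupled from the whole excited doublet.

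(b) For any one mode, there is a field direction at which an excited eigenstate is uncoupled from one of the two ground eigenstates.

To prove this, note that the ball $|\bm B|\le B$ is contractible, so each perturbed doublet has a smooth orthonormal basis throughout it. In that basis the exact Hamiltonian is a scalar plus $\bm h(\bm B)\cdot\bm\sigma$. Near the origin $\bm h$ is the nonsingular linear Zeeman map, and elsewhere it does not vanish. Its direction therefore covers the unit sphere with degree $\pm1$ as the field direction is varied.

The two eigenstates then have Chern numbers $+1$ and $-1$ \cite{Ber84}. This means that each can be chosen continuously on the northern and on the southern hemisphere of field directions. On the equator the two choices differ by a phase, which winds once around the circle, in opposite senses for the two eigenstates.

Let $O_1$ and $O_2$ be the absorption operators of the modes. Let $|g\rangle$ be a ground eigenstate, and let $|e\rangle$ be the excited eigenstate with the opposite winding. Write $|\xi_1\rangle,|\xi_2\rangle$ for the smooth basis of the excited doublet, and define
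\begin{equation}
\Phi_a=\det\left[\langle\xi_i|O_j|g\rangle\right],\qquad
\Phi_b=\langle e|O_1|g\rangle .
\end{equation}
Each function is continuous on each hemisphere, and its two versions differ on the equator by a phase that winds twice. A continuous function with no zero on a hemisphere has zero winding around its boundary. This cannot hold for both versions, so $\Phi_a$ and $\Phi_b$ each have a zero. At a zero of $\Phi_a$, a null vector of the matrix gives the superposition required in (a). A zero of $\Phi_b$ gives (b). Similar winding arguments apply to interband matrix elements in crystals \cite{Cao18}.

For standing waves the remaining transition is not lost. The coupling matrices depend continuously on the field, so as $B\rightarrow0$ its squared strength tends to $m^2$ in case (a), provided $a_2>0$, and to $A_{11}$ in case (b). In this limit the direction in (b) is explicit. Identify the doublets through the unitary part of $D$, and let $\mathsf g$ and $\mathsf g'$ be their Zeeman matrices. The real $3\times3$ matrix $\mathsf g^{-1}\mathsf g'$ has a real eigenvector. A field along it makes the two linear Zeeman Hamiltonians commute, which cancels both spin-flip couplings.

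Statement (b) means that no chance alignment of molecule and cavity is needed to close the readout transition. Let $|e\rangle$ emit into the cavity at rate $\Gamma$, with detection efficiency $\eta$, and decay by all other routes at rate $\gamma$. Drive it repeatedly, off resonance with the other ground state. Cavity emission never flips the spin. Even if every other decay destroys the bright state, the probability that this happens before the first detected photon is only $\gamma/(\gamma+\eta\Gamma)$. Cavity-induced spin flips therefore set no floor on the readout error.

Several practical limits lie outside these proofs. The sum rule does not identify which line is selective, and it neglects $J$ mixing and intermediate coupling. The higher excited levels relax rapidly \cite{Jon06}, so coherent pulses are best applied to the lowest line, for which we know of no measurement of $r$. In a real molecule $\nu$ must stay below the spacing between lines, and the pulse must be shorter than the optical and hyperfine dephasing times. This limits the attainable accuracy and is likely to confine $\Delta_0$ to a slice of the inhomogeneous line. The reported quantum efficiency of about $10^{-4}$ \cite{Ben06} also means that single-shot readout needs a Purcell factor well above $10^4$.

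We have shown that, within the stated model, direct excitation of an incarcerated erbium ion can select its spin as well as its crystal-field level. Measured $g$ factors guarantee the necessary transitions, and one pulse can drive them in a randomly oriented sample. The pulse constructions and the finite-field result use no special property of the cage, so they also apply to other Kramers ions in molecules, glasses and crystals of low symmetry.

\begin{thebibliography}{99}

\bibitem{Ben06} S. C. Benjamin \emph{et al.}, J. Phys.: Condens. Matter \textbf{18}, S867 (2006); arXiv:quant-ph/0511198.

\bibitem{Jon06} M. A. G. Jones, R. A. Taylor, A. Ardavan, K. Porfyrakis, and G. A. D. Briggs, Chem. Phys. Lett. \textbf{428}, 303 (2006); arXiv:quant-ph/0604131.

\bibitem{Jon06b} M. A. G. Jones, J. J. L. Morton, R. A. Taylor, A. Ardavan, and G. A. D. Briggs, Phys. Status Solidi B \textbf{243}, 3037 (2006).

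\bibitem{Mor08} J. J. L. Morton, A. Tiwari, G. Dantelle, K. Porfyrakis, A. Ardavan, and G. A. D. Briggs, Phys. Rev. Lett. \textbf{101}, 013002 (2008); arXiv:0802.0811.

\bibitem{Wei25} L. R. Weiss \emph{et al.}, arXiv:2505.17195 (2025).

\bibitem{Rah20} M. Raha, S. Chen, C. M. Phenicie, S. Ourari, A. M. Dibos, and J. D. Thompson, Nat. Commun. \textbf{11}, 1605 (2020), and Supplementary Information; arXiv:1907.09992.

\bibitem{Our23} S. Ourari \emph{et al.}, Nature \textbf{620}, 977 (2023).

\bibitem{DaP26} G. Da Prato, Y. Yu, W. Tittel, and S. Gr\"oblacher, arXiv:2606.28784 (2026).

\bibitem{Kou04} A. V. Koudinov, I. A. Akimov, Yu. G. Kusrayev, and F. Henneberger, Phys. Rev. B \textbf{70}, 241305(R) (2004).

\bibitem{Sil19} M. G. Silveirinha, arXiv:1910.07005 (2019).

\bibitem{Tho92} B. T. Thole, P. Carra, F. Sette, and G. van der Laan, Phys. Rev. Lett. \textbf{68}, 1943 (1992).

\bibitem{Coh72} C. Cohen-Tannoudji and J. Dupont-Roc, Phys. Rev. A \textbf{5}, 968 (1972).

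\bibitem{Ric00} T. Rickes \emph{et al.}, J. Chem. Phys. \textbf{113}, 534 (2000).

\bibitem{Jan07} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. \textbf{48}, 102111 (2007).

\bibitem{Roo04} I. Roos and K. M\o lmer, Phys. Rev. A \textbf{69}, 022321 (2004).

\bibitem{Mou14} V. A. Mousolou, C. M. Canali, and E. Sj\"oqvist, New J. Phys. \textbf{16}, 013029 (2014).

\bibitem{Ber84} M. V. Berry, Proc. R. Soc. London A \textbf{392}, 45 (1984); B. Simon, Phys. Rev. Lett. \textbf{51}, 2167 (1983).

\bibitem{Cao18} T. Cao, M. Wu, and S. G. Louie, Phys. Rev. Lett. \textbf{120}, 087402 (2018).

\end{thebibliography}

\end{document}
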